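\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\kk}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\Orb}{\mathscr O}
\newcommand{\p}{\partial}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ds}{s}

\begin{document}

\title[Infinite transitivity over infinite fields]{Infinite transitivity and Demazure roots over arbitrary infinite fields}
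\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a nondegenerate toric affine variety of dimension $n\ge2$. Arzhantsev, Kuyumzhiyan, and Zaidenberg found finitely many root subgroups generating a group which is infinitely transitive on $\reg(X)$, assuming that $X$ is smooth in codimension two and that the base field is algebraically closed of characteristic zero. We remove these assumptions. One finite set of roots works over every infinite field: on tuples of smooth rational points, the resulting group has the same orbits as $\SAut(X)$. We also determine all finite sets of roots which give infinite transitivity on a dense orbit. The least size of such a set is $n$ for $n\ge4$, and $n$ or $n+1$ otherwise. In characteristic zero we prove a finite generation theorem for rational points of arbitrary affine varieties.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

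\section{Introduction}

Let $X$ be an affine variety of dimension $n\ge2$ over a field $\kk$. A nontrivial action of the additive group on $X$, defined over $\kk$, gives a subgroup of $\Aut(X)$ when its parameter runs over $\kk$. We call it a \emph{$\GG_a$-subgroup} and write $\SAut(X)$ for the group generated by all of these. An action on a set is \emph{infinitely transitive} if it is transitive on $m$-tuples of distinct points for every $m$.

Suppose for a moment that $\kk$ is algebraically closed of characteristic zero. Then $\SAut(X)$ is infinitely transitive on its open orbit whenever it has one (\cite{AFKKZ}). For a toric $X$ with no torus factor this orbit is the smooth locus $\reg(X)$ (\cite{AKZ1}). Arzhantsev, Kuyumzhiyan, and Zaidenberg conjectured that, as soon as $\SAut(X)$ has an open orbit, finitely many $\GG_a$-subgroups generate a group which is infinitely transitive on an open orbit (\cite[Conj.~1.1]{AKZ}). Their main theorem \cite[Thm.~1.3]{AKZ} achieves this on $\reg(X)$, by means of Demazure root subgroups, for the toric varieties with no torus factor which are smooth in codimension two. They also asked for the least possible number of root subgroups (\cite[Problem~5.21]{AKZ}).

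Subsequent work concerns mainly affine spaces and particular surfaces; see \cite{An,AA}. The basic example is the group $G_{a,b}$ generated by
\[
(x,y)\mapsto(x+ty^a,y)\quad\text{and}\quad(x,y)\mapsto(x,y+tx^b),\qquad t\in\kk .
\]
It is infinitely transitive on its open orbit exactly when $ab=2$ (\cite{AKZ,LPS}). Chistopolskaya and Taroyan \cite{CT} obtained a lattice criterion for several root subgroups acting on the punctured plane, and proposed to extend it to other toric varieties. Andrist and Arzhantsev \cite{AA} showed that in general the roots must generate the character lattice, and that $G_{a,b}$ has an open orbit in every $(\CC^2)^m$ if $ab\ge2$. Over non-closed fields, transitivity of large automorphism groups was studied in \cite{KM,TZ}, with no finiteness requirement on the generators.

The method of \cite{AKZ} replaces a group by its closure, and that of \cite{AA} approximates flows. Neither gives control of rational points. In this paper we work with $X(\kk)$ itself. Section~\ref{sec:general} contains the following general result, in which a \emph{replica} of $\exp(\kk\p)$ is a subgroup $\exp(\kk f\p)$ with $f\in\ker\p$.

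\begin{thm}\label{thm:A}
Let $\kk$ be any field of characteristic zero. Suppose that a Zariski dense subset $\Orb\subset X(\kk)$ is an orbit of a group generated by finitely many $\GG_a$-subgroups. Then finitely many replicas of these generate a group which is infinitely transitive on $\Orb$.
\end{thm}

The algebraically closed case yields the conjecture quoted above. The proof uses the idea of overlapping modules from the decomposition theory of graphs (\cite{Ga}).

The rest of the paper deals with toric varieties in any characteristic, and is independent of Section~\ref{sec:general}. In Section~\ref{sec:toric} we describe the orbits of the group $G_E$ generated by the root subgroups attached to a finite set $E$ of roots. In Section~\ref{sec:closures} we show that orbits of tuples are Zariski dense, by studying digit sums of the degrees of vector fields tangent to an orbit closure. In Section~\ref{sec:trans} we pass from density to transitivity on rational points. This is an induction in the spirit of Jordan's classical theorems on multiple transitivity. All points but one are placed on a subvariety with a large pointwise stabilizer, a device also used in \cite{AKZ1,CT}.

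The outcome is a necessary and sufficient condition for $G_E$ to be infinitely transitive on a dense orbit, valid over every infinite field; see Theorem~\ref{thm:criterion}. For instance, over $\QQ$ the group $G_{a,b}$ is infinitely transitive on $\QQ^2\setminus\{0\}$ if and only if $ab$ is positive and even. The criterion gives the following answer to the question on the number of root subgroups.

\begin{thm}\label{thm:B}
Let $X$ be a toric affine variety of dimension $n\ge2$ with no torus factor, over an infinite field $\kk$. Consider the least number of root subgroups generating a group which is infinitely transitive on a Zariski dense orbit in $X(\kk)$. This number equals $n$ if $n\ge4$. For $n=2,3$ it is $n$ or $n+1$, and over $\CC$ both values occur.
\end{thm}

The next theorem is our main result.

\begin{thm}\label{thm:C}
Let $X$ be a toric affine variety of dimension $n\ge2$ with no torus factor, and let $\bigoplus_j\ZZ/d_j\ZZ$ be the torsion subgroup of $\Cl(X)$. There is a finite set $E$ of Demazure roots, depending only on the cone of $X$, such that the following hold over every infinite field $\kk$.
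\begin{itemize}
\item[\rm(a)] The groups $G_E$ and $\SAut(X)$ have the same orbits in $\reg(X)(\kk)$. These orbits are indexed by $\prod_j\kk^*/(\kk^*)^{d_j}$.
\item[\rm(b)] Let $(P_1,\dots,P_m)$ and $(Q_1,\dots,Q_m)$ be tuples of distinct points of $\reg(X)(\kk)$, with $P_a$ and $Q_a$ in the same orbit for each $a$. Then some $g\in G_E$ sends the first tuple to the second.
\end{itemize}
In particular, $G_E$ is infinitely transitive on all of $\reg(X)(\kk)$ if $\kk$ is algebraically closed, of any characteristic, or if $\Cl(X)$ is torsion free.
\end{thm}

\section{Infinite transitivity on a dense orbit}\label{sec:general}

\begin{sit}\label{sit:replicas}
In this section $\kk$ has characteristic zero and $X$ is an irreducible affine variety of dimension at least $2$. Let $\p_1,\dots,\p_r$ be nonzero locally nilpotent derivations of $\kk[X]$, let $H_i=\exp(\kk\p_i)$, and let $\Orb\subset X(\kk)$ be a Zariski dense orbit of $\langle H_1,\dots,H_r\rangle$.

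Choose $s_i\in\kk[X]$ such that $a_i=\p_is_i$ is a nonzero element of $\ker\p_i$. By the local slice theorem (\cite[Ch.~1]{Fr}), $\kk[X]_{a_i}$ is the polynomial ring in $s_i$ over $(\ker\p_i)_{a_i}$. Hence the latter algebra is generated by $1/a_i$ and a finite set $B_i\subset\ker\p_i$ containing $a_i$. Let $G$ be generated by the finitely many replicas
\[
\exp(\kk f\p_i),\qquad f\text{ a monomial of degree at most $3$ in }B_i,\quad i=1,\dots,r.
\]
A replica of $H_i$ preserves every $H_i$-orbit, so $\Orb$ is a $G$-orbit.
\end{sit}

We prove Theorem~\ref{thm:A} in the following form.

\begin{thm}\label{thm:replicas}
The group $G$ is infinitely transitive on $\Orb$.
\end{thm}

An \emph{$i$-line} is an orbit $H_iP$ with $P\in\Orb$ and $a_i(P)\ne0$. It is the set of $\kk$-points of the closed curve $\{b=b(P)\ \forall b\in B_i\}\cong\A^1$, on which $H_i$ acts by translations. Distinct $G$-translates of such lines have finite intersection, and finitely many of them cannot cover a cofinite subset of $\Orb$.

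\begin{lem}\label{lem:three}
Let $\Delta$ be an $i$-line and let $y_1,y_2,y_3\in\Orb\setminus\Delta$. Every translation of $\Delta$ is induced by an element of $G$ which fixes the orbits $H_iy_j$ pointwise.
\end{lem}

\begin{proof}
Choose $b_j\in B_i$ with $b_j(y_j)\ne b_j(\Delta)$, and use $\exp(\kk f\p_i)$ for $f=\prod_j(b_j-b_j(y_j))$. This subgroup lies in $G$ because the replicas of $H_i$ commute.
\end{proof}

\begin{defi}
Let a group $S$ act on a set. Two points are \emph{$S$-twins} if they are equal or if their transposition preserves every $S$-orbit of ordered pairs. This is an $S$-invariant equivalence relation. A subset $\Delta$, equipped with a simply transitive action of $(\kk,+)$ by ``translations'', is \emph{$S$-movable} if for each $y\notin\Delta$ every translation of $\Delta$ is induced by an element of the stabilizer $S_y$.
\end{defi}

\begin{lem}\label{lem:twins}
If $\Delta$ and $\Delta'$ are $S$-movable and $I=\Delta\cap\Delta'$ is finite and nonempty, then any two points of $\Delta$ are $S$-twins.
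\end{lem}

\begin{proof}
Write $[y,z]$ for the $S$-orbit of $(y,z)$, and fix $y'\in\Delta'\setminus I$. Since $\Delta$ is movable, $c=[y,y']$ does not depend on $y\in\Delta$. Since $\Delta'$ is movable, $[y,z]=c$ for all $y\in\Delta\setminus I$ and $z\in I$. Let $t\in\kk^*$. The characteristic being zero, there is $z\in I$ with $z+t\notin I$. Translating along $\Delta$ gives $[P+t,P]=[z+t,z]=c$ for every $P\in\Delta$. So all pairs of distinct points of $\Delta$ lie in one orbit. Finally, for $y\notin\Delta$ the orbits $[y,P]$ and $[P,y]$ do not depend on $P\in\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:replicas}]
Take $P\in\Orb$ with $a_i(P)\ne0$ for all $i$. The lines $H_iP$ are not all equal, for otherwise they would coincide with $\Orb$. By Lemmas~\ref{lem:three} and~\ref{lem:twins}, each of them consists of $G$-twins of $P$. Hence the twin class of $P$ is stable under every $H_i$ and equals $\Orb$. Thus $G$ is $2$-transitive.

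Suppose that $G$ is $m$-transitive, where $m\ge2$. Choose two distinct, hence disjoint, $1$-lines $\Lambda,\Delta$ and a set $A\subset\Lambda$ of $m-2$ points. The pointwise stabilizer $S$ of $A$ is $2$-transitive on $\Orb'=\Orb\setminus A$. It suffices to show that it is $3$-transitive.

From now on a \emph{line} is an $S$-translate of $\Delta$. Any two points of $\Orb'$ lie on a line. Hence each $P\in\Orb'$ lies on two distinct lines, and some point lies on neither of them. By $2$-transitivity, for any $y\ne P$ there are two distinct lines through $P$ which miss $y$. By Lemma~\ref{lem:three} with $y_3\in\Lambda$, every line missing $y$ is $S_y$-movable in $\Orb'\setminus\{y\}$. So it consists of $S_y$-twins, by Lemma~\ref{lem:twins}.

Let $\mathcal T$ be the set of triples $(y,P,Q)$ of distinct points of $\Orb'$ such that $P$ and $Q$ are $S_y$-twins. We have shown that
\begin{equation}\label{eq:T}
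(y,P,Q)\in\mathcal T\quad\text{whenever $P\ne Q$ lie on a line missing }y.
\end{equation}
The set $\mathcal T$ is a single $S$-orbit. Indeed, two of its elements can be brought to the form $(y,P,Q)$ and $(y,P,Q')$. Then $Q$ and $Q'$ are $S_y$-twins, so $S_y$ moves $(P,Q)$ to $(P,Q')$.

Take distinct lines $\Delta_1,\Delta_2$ through a point $Q$, and points $P\in\Delta_1\setminus\Delta_2$, $y\in\Delta_2\setminus\Delta_1$. By \eqref{eq:T}, both $(y,P,Q)$ and $(P,y,Q)$ lie in $\mathcal T$. Hence the orbit $\mathcal T$ is symmetric in the first two entries. It is symmetric in the last two by definition, and so in all three.

Now let $y,P,Q$ be any distinct points. Choose a line through $y,P$, a line through $y,Q$, and a point $R$ on neither. By \eqref{eq:T} and symmetry, $(y,P,R)$ and $(y,Q,R)$ lie in $\mathcal T$. Therefore $(y,P,Q)\in\mathcal T$, and $S$ is $3$-transitive.
\end{proof}

If $\kk$ is algebraically closed, an open orbit of $\SAut(X)$ is an orbit of a group generated by finitely many $\GG_a$-subgroups (\cite[Prop.~1.5]{AFKKZ}). So Theorem~\ref{thm:replicas} applies to the whole of that orbit.

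\section{Toric varieties, total coordinates, and orbits}\label{sec:toric}

From now on $\kk$ is an infinite field of characteristic $p\ge0$. Toric varieties are normal and split; see \cite{CLS,Dem} for the standard facts.

\begin{sit}
Let $M$ and $N$ be dual lattices of rank $n\ge2$, let $\sigma\subset N_\QQ$ be a pointed polyhedral cone of dimension $n$, and let $X=\Spec\kk[\sigma^\vee\cap M]$. We identify the acting torus $\TT$ with the open orbit. Every face $\tau$ of $\sigma$ gives an orbit $O_\tau$ of dimension $n-\dim\tau$, and $\TT(\kk)$ is transitive on $O_\tau(\kk)$. The smooth locus is the union of the $O_\tau$ with $\tau$ \emph{regular}, that is, generated by a part of a basis of $N$.

A \emph{Demazure root at} a primitive ray generator $\rho$ of $\sigma$ is a vector $e\in M$ with $\langle\rho,e\rangle=-1$ which is nonnegative on the other ray generators. The \emph{root subgroup} $H_e=\{h_e(t)\mid t\in\kk\}$ is defined in any characteristic by
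\begin{equation}\label{eq:root}
h_e(t)^*\chi^u=\chi^u(1+t\chi^e)^{\langle\rho,u\rangle}.
\end{equation}
It is normalized by $\TT(\kk)$ and centralized by $\ker\chi^e$. We also view $\rho$ as a one-parameter subgroup of $\TT$.
\end{sit}

\begin{sit}\label{sit:E}
Let $E$ be a finite nonempty set of roots, and let $\rho_1,\dots,\rho_k$ be those ray generators at which $E$ has a root. We say ``at $i$'' for ``at $\rho_i$''. Put
\[
G_E=\langle H_e\mid e\in E\rangle,\qquad T_E=\rho_1(\kk^*)\cdots\rho_k(\kk^*),\qquad G_E^+=T_E\cdot G_E .
\]
For $u\in M$ let $\hat u=(\langle\rho_i,u\rangle)_i\in\ZZ^k$, and define $\pi\colon\A^k\to X$ by $\pi^*\chi^u=x^{\hat u}$. The subgroup $\rho_i$ lifts to $\A^k$ as the rescaling of $x_i$. If $e\in E$ is at $i$, then by \eqref{eq:root} the automorphism $h_e(t)$ lifts to
\[
\hat h_e(t)\colon\ x_i\mapsto x_i+t\mu_e,\quad x_j\mapsto x_j\ \ (j\ne i),\qquad\text{where }\mu_e=x_ix^{\hat e}.
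\]
The monomial $\mu_e$ does not involve $x_i$. Let $\hat G_E$ be the group generated by these lifts. The \emph{graph of $E$} has vertices $1,\dots,k$, with an arrow $i\to j$ if $x_j$ divides $\mu_e$ for some $e\in E$ at $i$. We shall use three conditions:
\begin{itemize}
\item[$(\alpha)$] $\rho_1,\dots,\rho_k$ span $N_\QQ$, and the graph of $E$ is strongly connected;
\item[$(\beta)$] some $\mu_e$ differs from $1$, from all $x_j$ and, if $p>0$, from all $x_j^{p^l}$;
\item[$(\gamma)$] the common kernel in $T_E$ of the characters $\chi^e$, $e\in E$, is trivial.
\end{itemize}
Condition $(\gamma)$ holds if $E$ generates $M$. If $\kk$ is algebraically closed and $(\alpha)$ holds, then $(\gamma)$ says that $M/\ZZ E$ is trivial for $p=0$, and is a finite $p$-group for $p>0$.
\end{sit}

\begin{defi}
A subset $I\subset\{1,\dots,k\}$ is \emph{admissible} if it can be ordered as $i_1,\dots,i_d$ so that for each $l$ there is a root $e_l\in E$ at $i_l$ vanishing on $\rho_{i_1},\dots,\rho_{i_{l-1}}$. Let $S_I\subset\A^k$ be the stratum where exactly the coordinates indexed by $I$ vanish, and let $\hat\Omega$ be the union of the $S_I$ with $I$ admissible.
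\end{defi}

All singletons are admissible, and so are all subsets of an admissible set.

\begin{lem}\label{lem:orbits}
\begin{itemize}
\item[\rm(a)] For admissible $I$, the $\rho_i$ with $i\in I$ generate a regular face of $\sigma$. The corresponding orbit $O_I$ contains $\pi(S_I)$. The union $\Omega$ of these orbits is open in $X$.
\item[\rm(b)] The $G_E$-orbit of $1\in\TT$ is $\Orb=\pi(\hat\Omega(\kk))$, and $\Orb\cap\TT=T_E$.
\item[\rm(c)] Suppose that the $\rho_i$ span $N_\QQ$. Then $\Omega(\kk)$ is the disjoint union of the $G_E$-orbits $t\Orb$, where $t$ runs over $C(\kk)=\TT(\kk)/T_E$. Each of them meets each $O_I$ in a Zariski dense subset of $O_I$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The matrix $(\langle\rho_{i_j},e_l\rangle)$ is triangular with $-1$ on the diagonal, so the $\rho_{i_j}$ form a part of a basis. If $u\in\sigma^\vee$ vanishes exactly on the ray generators $\rho_{i_1},\dots,\rho_{i_{l-1}}$, then $u+\langle\rho_{i_l},u\rangle e_l\in\sigma^\vee$ vanishes exactly on $\rho_{i_1},\dots,\rho_{i_l}$. By induction we obtain a face. On $S_I$ the function $\pi^*\chi^u$ is nonzero exactly when $u$ is orthogonal to this face, whence $\pi(S_I)\subset O_I$. These faces form a fan, so $\Omega$ is open.

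(b) Suppose that $\hat h_e(t)$, with $e$ at $i$, moves a point of an admissible $S_I$. Then $\mu_e$ involves no variable indexed by $I$, so $I\cup\{i\}$ and $I\setminus\{i\}$ are admissible. Thus $\hat\Omega$ is stable. Conversely, applying the subgroups of $e_d,\dots,e_1$ in turn, we move any $\kk$-point of $S_I$ into $(\kk^*)^k$. There each coordinate can be changed at will. Hence $\hat\Omega(\kk)$ is one $\hat G_E$-orbit, and (b) follows.

(c) The map $\pi$ is equivariant for a surjection of algebraic tori, so $S_I\to O_I$ is a surjective morphism and $\pi(S_I(\kk))$ is dense in $O_I$. It remains to use (b) and the fact that $\TT(\kk)$ normalizes $G_E$ and is transitive on $O_I(\kk)$.
\end{proof}

\begin{sit}\label{sit:class}
In case (c), the \emph{class} of a point of $t\Orb$ is the image of $t$ in $C(\kk)$. It is preserved by $G_E^+$ and is compatible with field extensions. If $N/\sum\ZZ\rho_i\cong\bigoplus_j\ZZ/d_j\ZZ$, then
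\[
C(\kk)\cong\prod_j\kk^*/(\kk^*)^{d_j}.
\]
In particular, $C(F)\to C(F')$ is injective whenever $F$ is algebraically closed in $F'$.

Let $Z\subset\TT(\overline\kk)$ be the common kernel of the $\chi^e$, $e\in E$. A tuple of points of $\Omega$ is \emph{separated} if its entries lie in distinct $Z$-orbits. Since $Z$ commutes with $G_E^+$, this property is $G_E^+$-invariant. A \emph{word} is a product $\bg(\lambda)=g_1(\lambda_1)\cdots g_l(\lambda_l)$ with independent parameters, where each $g_j$ is one of the $\rho_i$ or one of the $h_e$, $e\in E$.
\end{sit}

\section{Orbit closures and digit sums}\label{sec:closures}

In this section $\kk$ is algebraically closed and $E$ satisfies $(\alpha)$ and $(\beta)$. Our goal is the following statement.

\begin{thm}\label{thm:dense}
For every separated tuple $P\in\Omega^m$ there is a word $\bg$ such that the map $\lambda\mapsto\bg(\lambda)P$ to $X^m$ is dominant.
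\end{thm}

\begin{sit}\label{sit:forms}
Let $\Gamma=\langle(\kk^*)^k,\hat G_E\rangle\subset\Aut(\A^k)$ and $\kk[x]=\kk[x_1,\dots,x_k]$. A $\Gamma$-stable subspace $W\subset\kk[x]$ is spanned by monomials. Expanding $\hat h_e(t)^*x^w$ for $e\in E$ at $i$, we get
\begin{equation}\label{eq:move}
x^w\in W\ \text{ and }\ \binom{w_i}{j}\ne0\text{ in }\kk\quad\Longrightarrow\quad x^{w+j\hat e}\in W.
\end{equation}

Consider next a $\Gamma$-stable $\kk(x)$-space of rational $1$-forms on $\A^k$, of dimension $r\ge1$. Its top exterior power is spanned by a polynomial $r$-form $\omega$ with coprime coefficients, which we call its \emph{primitive form}. Any polynomial form in $\kk(x)\omega$ lies in $\kk[x]\omega$. Hence $\Gamma$ multiplies $\omega$ by constants.

For an integer $b\ge0$, let $\ds(b)$ be the sum of its digits in base $p$ if $p>0$, and let $\ds(b)=b$ if $p=0$. The function $\ds$ is subadditive. By Lucas' theorem, $\binom bj\not\equiv0\pmod p$ exactly when no digit of $j$ exceeds the corresponding digit of $b$.
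\end{sit}

\begin{lem}\label{lem:indep}
Let $z_1,\dots,z_m$ be distinct elements of a field of characteristic $p\ge0$, and let $f_1,\dots,f_m$ be polynomials in $t$ of degree at most $1$, not all zero. If $b\ge0$ and $\sum_a(1+tz_a)^bf_a(t)=0$, then $\ds(b+1)\le2m+p$.
\end{lem}

\begin{proof}
Let $p=0$. Write $f_a=c_a(1+tz_a)+c'_a(b+1)t$. The relation says that the nonzero functional $\varphi\mapsto\sum_a\bigl(c_a\varphi(z_a)+c'_a\varphi'(z_a)\bigr)$ kills $\varphi(z)=(1+tz)^{b+1}$ for all $t$. So it kills all polynomials of degree at most $b+1$. Hermite interpolation gives $b+1<2m-1$.

Let $p>0$. Write $b+1=cp^l+qB$ with $q=p^{l+1}$ and $1\le c<p$. The polynomials $g_a=(1+tz_a)^{cp^l-1}f_a$ have degree less than $q$, and
\[
\sum_ag_a(t)(1+t^qy_a)^B=0,\qquad y_a=z_a^q .
\]
Collecting the powers of $t$ in a suitable residue class modulo $q$, we get $\sum_ac_a(1+t^qy_a)^B=0$ with constants $c_a$, where, say, $c_1\ne0$. So the functional $\varphi\mapsto\sum_ac_a\varphi(y_a)$ kills $y^j$ whenever $\binom Bj\ne0$.

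Suppose that $\ds(B)\ge m-1$. Choose powers $q_2,\dots,q_m$ of $p$, each used at most as often as it occurs in the expansion of $B$. By Lucas' theorem the functional kills $\prod_{a\ge2}(y-y_a)^{q_a}$. As the $y_a$ are distinct, this gives $c_1=0$, a contradiction. Hence $\ds(b+1)=c+\ds(B)<p+m$.
\end{proof}

\begin{lem}\label{lem:finite}
Every finite dimensional $\Gamma$-stable subspace $W\subset\kk[x]$ consists of constants.
\end{lem}

\begin{proof}
By \eqref{eq:move} with $j=w_i$, we may substitute $\mu_e$ for $x_i$ in any monomial of $W$ and stay in $W$. Suppose that a monomial of maximal degree in $W$ involves $x_i$. By $(\alpha)$ and $(\beta)$, a path in the graph leads from $i$ to a vertex carrying a root $e$ with $\deg\mu_e\ge2$. The substitutions along this path do not lower the degree, and each introduces the next variable. A last substitution, by $\mu_e$, raises the degree. This is a contradiction.
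\end{proof}

\begin{prop}\label{prop:growth}
Let $W\subset\kk[x]$ be a $\Gamma$-stable subspace containing a nonconstant polynomial, and fix an integer $c\ge0$. Then the numbers $\ds(w_i+c)$, where $x^w\in W$ and $1\le i\le k$, are unbounded.
\end{prop}

\begin{proof}
For $p=0$ this is Lemma~\ref{lem:finite}. Let $p>0$, and suppose that these numbers are bounded. Fix $p^l>c$ and write $w_i=j+p^lb$ with $0\le j<p^l$. By \eqref{eq:move}, $W$ contains a monomial with $i$th exponent $p^lb$. Since $\ds(w_i)\le p^l+\ds(p^lb+c)$, the numbers $\ds(w_i)$ are bounded too.

Expand $w=\sum_lp^lw^{(l)}$ with digit vectors $w^{(l)}\in\{0,\dots,p-1\}^k$, and call the number of nonzero $w^{(l)}$ the \emph{length} of $w$. Choose $x^w\in W$ with $w$ of maximal length. Write $w=w'+qv_0$, where $qv_0$ is the highest nonzero term of the expansion and $q$ is a power of $p$. Put
\[
W'=\{f\in\kk[x]\mid x^{w'}f^q\in W\}.
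\]
This subspace contains $x^{v_0}$ and is stable under the torus. For $f\in W'$ and $e$ at $i$, all coefficients of the following polynomial in $t$ lie in $W$:
\[
\hat h_e(t)^*(x^{w'}f^q)=x^{w'}(1+tx^{\hat e})^{w'_i}\bigl(\hat h_e(t)^*f\bigr)^q .
\]
Since $w'_i<q$, the terms whose degree in $t$ is divisible by $q$ add up to $x^{w'}(\hat h_e(t)^*f)^q$. So $W'$ is $\Gamma$-stable. By maximality, its exponents have length at most one.

Let $V$ be the finite nonempty set of nonzero digit vectors $v$ such that $x^{p^lv}\in W'$ for some $l\ge0$. For such a $v$ and $g\in\Gamma$ we have $(g^*x^v)^{p^l}\in W'$. Therefore
\begin{equation}\label{eq:V}
\text{each nonconstant monomial of $g^*x^v$ is of the form $x^{p^jv'}$ with $j\ge0$, $v'\in V$.}
\end{equation}

\smallskip
\noindent\textbf{Claim.} \emph{The vectors in $V$ have all entries $0$ or $1$, and their supports are pairwise disjoint.}
\smallskip

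By \eqref{eq:V}, the $\kk$-span of the forms $d(x^v)=x^v\sum_iv_i\,dx_i/x_i$, $v\in V$, is $\Gamma$-stable. The dimension $r$ of their $\kk(x)$-span is the rank of $V$ modulo $p$. Let $\omega$ be the primitive form of this span. The polynomials $f$ defined by
\[
d(x^{v^1})\wedge\dots\wedge d(x^{v^r})=f\omega,\qquad v^1,\dots,v^r\in V,
\]
span a finite dimensional $\Gamma$-stable space. They are constants by Lemma~\ref{lem:finite}. On the other hand, the left-hand side is divisible by $x_i$ if $v^1_i+\dots+v^r_i\ge2$. So this sum is at most $1$ whenever $v^1,\dots,v^r$ are independent modulo $p$. Each $v\in V$ belongs to such a system, so its entries are $0$ or $1$. Two distinct elements of $V$ are then independent modulo $p$ and belong to one such system. This proves the Claim.

\smallskip
Let $v\in V$ and $v_i=1$. Let $e\in E$ be any root at $i$ with $\mu_e\ne1$; such roots exist by $(\alpha)$. By \eqref{eq:V}, $v+\hat e=p^lv'$ with $v'\in V$. The support of $v'$ omits $i$ but contains the rest of the support of $v$. By the Claim, $x^v=x_i$. So $V$ consists of standard basis vectors. In particular $x^{v'}=x_j$ for some $j$, and $\mu_e=x_j^{p^l}$. Following the arrows of the graph, we find that every nonconstant $\mu_e$ has this form. This contradicts $(\beta)$.
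\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Lift $P$ to $\hat P\in\hat\Omega^m$. Among the irreducible sets $\overline{\{\bg(\lambda)\hat P\}}$, where $\bg$ is a lifted word, choose one of maximal dimension and call it $Y$. It does not grow when the word is prolonged, so it is the closure of $\Gamma\hat P$. Each of the $m$ projections $Y\to\A^k$ is dominant. We must show that $Y=(\A^k)^m$.

\smallskip
\noindent\textbf{Claim 1.} \emph{For every $e\in E$, the $m$ pullbacks $z_{e,1},\dots,z_{e,m}\in\kk(Y)$ of $x^{\hat e}$ are distinct.}
\smallskip

Suppose that $z_{e,a}=z_{e,b}$ with $a\ne b$. Let $e'\in E$ be at $j$, where $c=\hat e_j\ne0$. The invariance of $Y$ gives $(1+tz_{e',a})^c=(1+tz_{e',b})^c$ for all $t$, whence $z_{e',a}=z_{e',b}$. This applies both when $e$ is at $j$ and when $x_j$ divides $\mu_e$. By $(\alpha)$ the equality spreads to all of $E$. Evaluating at a point of $\Gamma\hat P$ with nonzero coordinates, we see that $P$ is not separated. This proves Claim~1.

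\smallskip
Assume that the ideal $J$ of $Y$ is nonzero. For a vector field $\xi$ on $\A^k$, let $\xi^{(a)}$ be its copy on the $a$th factor. A nonzero element of $J$ of least degree is neither a constant nor, for $p>0$, a $p$th power. So one of its partial derivatives lies outside $J$. Renumbering the factors, we may assume that this derivative is taken in the first one. Consider the $\Gamma$-stable spaces of polynomial vector fields
\[
\mathfrak L=\Bigl\{\xi\ \Big|\ \sum_a\xi^{(a)}\text{ preserves }J\Bigr\},\qquad
\mathfrak D=\{\xi\mid\xi^{(1)}\text{ preserves }J\}.
\]
The space $\mathfrak L$ contains all $x_i\p_i$, where $\p_i=\p/\p x_i$. It is spanned by homogeneous fields $x^u\delta_\nu$, where $\delta_\nu=\sum\nu_ix_i\p_i$, $\nu\in\kk^k$, and $u_i\ge-1$.

\smallskip
\noindent\textbf{Claim 2.} \emph{If $\xi=x^u\delta_\nu\in\mathfrak L\setminus\mathfrak D$, then $\ds(u_i+1)\le2m+p$ for all $i$.}
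\smallskip

We may assume $u_i\ge0$. Choose $e\in E$ at $i$. Evaluation on the variables shows that
\[
\hat h_e(t)^*\circ\xi\circ\hat h_e(-t)^*=(1+tx^{\hat e})^{u_i}\bigl(\xi-t\langle\nu,\hat e\rangle x^u\mu_e\p_i\bigr).
\]
This field lies in $\mathfrak L$ for all $t$. Choose $\varphi\in J$ with $\xi^{(1)}\varphi\notin J$. Apply the sum of the $m$ copies of the displayed field to $\varphi$, and restrict to $Y$. We obtain
\[
\sum_a(1+tz_{e,a})^{u_i}f_a(t)=0\quad\text{in }\kk(Y)[t],
\]
where $\deg f_a\le1$ and $f_1(0)=(\xi^{(1)}\varphi)|_Y\ne0$. Claim~2 now follows from Claim~1 and Lemma~\ref{lem:indep}.

\smallskip
The space $\mathfrak D$ is a proper $\kk[x]$-submodule of the module of vector fields. It is saturated, because $J$ is prime and the first projection of $Y$ is dominant. So the space of rational $1$-forms annihilating $\mathfrak D$ has dimension $r\ge1$. Let $\omega$ be its primitive form. Being an eigenvector of the torus, $\omega$ is homogeneous of some degree $\epsilon\in\ZZ_{\ge0}^k$. The span $W$ of the polynomials $\omega(\xi_1,\dots,\xi_r)$, with $\xi_l\in\mathfrak L$, is $\Gamma$-stable. Taking the $\xi_l$ among the $x_i\p_i$, we see that $W$ contains a nonconstant polynomial.

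Every exponent occurring in $W$ has the form $w=\epsilon+u^1+\dots+u^r$, where the $u^l$ are degrees of homogeneous elements of $\mathfrak L\setminus\mathfrak D$. By Claim~2,
\[
\ds(w_i+r)\le\epsilon_i+\sum_l\ds(u^l_i+1)\le\epsilon_i+r(2m+p).
\]
This contradicts Proposition~\ref{prop:growth}.
\end{proof}

\section{Infinite transitivity on toric varieties}\label{sec:trans}

\subsection{Passing to rational points}
The field $\kk$ is again any infinite field.

\begin{thm}\label{thm:descent}
Suppose that $E$ satisfies $(\alpha)$ and $(\beta)$ and spans $M_\QQ$. Let $P,Q\in\Omega(\kk)^m$ be separated tuples whose corresponding entries have equal classes. Then $Q\in G_EP$.
\end{thm}

The proof relies on the following lemma.

\begin{lem}\label{lem:jordan}
Under $(\alpha)$ there is an admissible set $I$ with $|I|<n$ such that any two points of $\TT(\kk)$ of the same class are related by an element of $G_E^+$ which fixes $O_I$ pointwise.
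\end{lem}

\begin{proof}
We look for an admissible $I$ with $|I|<n$ such that each $i\notin I$ carries a root $e_i\in E$ whose monomial vanishes on $S_I$. A maximal admissible set has this property unless it has $n$ elements. In that case it generates $\sigma$, so $k=n$, and $I=\{2,\dots,n\}$ works by $(\alpha)$.

The groups $\rho_i(\kk^*)$ for $i\in I$ and $H_{e_i}$ for $i\notin I$ fix $O_I$ pointwise, since their lifts fix $S_I$ pointwise. For $R\in\TT(\kk)$, formula \eqref{eq:root} gives $h_{e_i}(t)R=\rho_i(1+t\chi^{e_i}(R))R$ whenever $1+t\chi^{e_i}(R)\ne0$. So these groups allow us to move $R$ to $\rho_i(c)R$ for any $i$ and any $c\in\kk^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
The group $Z$ is finite. Hence, by Lemma~\ref{lem:orbits}(c),
\begin{equation}\label{eq:room}
\text{if $|I|<n$, then $O_I(\kk)$ contains separated tuples with any prescribed classes.}
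\end{equation}

We first prove the theorem for $G_E^+$ in place of $G_E$. We use induction on $m$, \emph{simultaneously for all infinite fields of characteristic $p$}. The case $m=0$ is trivial. Assume the assertion for $m$, and take $I$ as in Lemma~\ref{lem:jordan}. By \eqref{eq:room} and induction, two given $(m+1)$-tuples can be brought to the form $(A,R)$ and $(A,R')$ with $A\in O_I(\kk)^m$. By Lemma~\ref{lem:jordan}, it suffices to show that the stabilizer of $A$ in $G_E^+$ moves $R$, and likewise $R'$, into $\TT(\kk)$.

Apply Theorem~\ref{thm:dense} over $\overline\kk$ to $(A,R)$. Regard the parameters of the resulting word $\bg$ as indeterminates, and put
\[
A^*=\bg(\lambda)A,\qquad R^*=\bg(\lambda)R .
\]
These are $m+1$ points of $\TT(\kk(\lambda))$ whose $n(m+1)$ coordinates are algebraically independent over $\kk$. Let $F$ be the algebraic closure in $\kk(\lambda)$ of the field generated over $\kk$ by the coordinates of $A^*$. The tuples $A$ and $A^*$ are separated and have equal classes over $\kk(\lambda)$. By \ref{sit:class} they have equal classes over $F$. The inductive hypothesis over $F$ gives $g\in G_E^+(F)$ with $gA^*=A$.

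The coordinates of $R^*$ are algebraically independent over $F$, that is, $R^*$ is a generic point of $X_F$. So is $gR^*$, which therefore lies in $\TT$. Thus $g\,\bg(\lambda)$ fixes $A$ and sends $R$ into $\TT$. This element is a product of finitely many factors $\rho_i(f)$ and $h_e(f)$ with $f\in\kk(\lambda)$. Since $\kk$ is infinite, we can specialize $\lambda$ to a $\kk$-point at which all factors are defined and the image of $R$ remains in $\TT$. This completes the induction.

It remains to dispose of the torus. The separated $m$-tuples with given classes form one orbit $\mathcal X$ of $G_E^+=T_EG_E$. So the abelian group $T_E$ is transitive on the set $G_E\backslash\mathcal X$. By \eqref{eq:room}, $\mathcal X$ contains a tuple in $O_{\{i\}}$, and this tuple is fixed by $\rho_i(\kk^*)$. In a transitive action of an abelian group, an element with a fixed point acts trivially. Hence each $\rho_i(\kk^*)$ acts trivially on $G_E\backslash\mathcal X$. So does $T_E$, and $\mathcal X$ is one $G_E$-orbit.
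\end{proof}

\subsection{A criterion for infinite transitivity}

\begin{thm}\label{thm:criterion}
Over any infinite field $\kk$, the group $G_E$ is infinitely transitive on some Zariski dense orbit in $X(\kk)$ if and only if $(\alpha)$, $(\beta)$, and $(\gamma)$ hold. In that case it is infinitely transitive on each of its orbits in $\Omega(\kk)$.
\end{thm}

\begin{proof}
Every dense orbit meets $\TT(\kk)$, and so is a $\TT(\kk)$-translate of $\Orb$. Hence we need only consider $\Orb$.

Assume the three conditions. If a nonzero $\nu\in\sum\ZZ\rho_i$ were orthogonal to $E$, the group $\nu(\kk^*)$ would violate $(\gamma)$. So $E$ spans $M_\QQ$. Suppose that $P$ and $zP$ lie in $\Orb$, where $z\in Z$. Moving $P$ to $1$, we get $z\in\Orb\cap\TT=T_E$, and so $z=1$. Thus tuples of distinct points of $\Orb$ are separated, and Theorem~\ref{thm:descent} applies.

Conversely, let $G_E$ be infinitely transitive on $\Orb$, and let $\Orb$ be dense. Then every $m$-tuple of distinct points of $\Orb$ has a dense orbit in $X^m$. By Lemma~\ref{lem:orbits}(b), $\pi$ is dominant, so the $\rho_i$ span $N_\QQ$. If $1\ne z\in Z\cap T_E$, the orbit of $(1,z)$ lies in the graph of $z$ and is not dense. This gives $(\gamma)$; the argument is that of \cite[Prop.~15]{AA}.

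Suppose that the graph of $E$ is not strongly connected. Then there is a proper nonempty set $I$ of vertices which no arrow leaves. The equations $x_i=x'_i$, $i\in I$, define a $\hat G_E$-stable subset of $\A^k\times\A^k$. Take $e\in E$ at a vertex of $I$, a vertex $j\notin I$, and $c\in\kk\setminus\{0,1\}$. Every pair $(P,Q)\in\TT^2$ in the orbit of $(1,\rho_j(c))$ satisfies $\chi^e(P)=\chi^e(Q)$. So this orbit is not dense, and $(\alpha)$ follows.

Suppose finally that $(\beta)$ fails. Then each element of $\hat G_E$ is an additive map followed by a translation. For any $d\ge1$, this group preserves the linear space of $2^d$-tuples
\[
\Bigl(y_0+\sum_{l\in S}y_l\Bigr)_{S\subset\{1,\dots,d\}},\qquad y_0,\dots,y_d\in\A^k .
\]
This space has dimension $k(d+1)$ and projects onto the product of any two factors. So $\pi$ sends its general $\kk$-point to a tuple of distinct points of $\Orb$. If $k(d+1)<2^dn$, the orbit of that tuple is not dense, a contradiction.
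\end{proof}

\begin{exa}\label{ex:cycle}
Let $X=\A^n$, and take the $n$ root subgroups $x_i\mapsto x_i+tx_{i+1}^{a_i}$, with indices modulo $n$. Put $a=a_1\cdots a_n$. The group they generate is infinitely transitive on $\kk^n\setminus\{0\}$ if and only if $a\ge2$, $a$ is not a power of $p$, and $1$ is the only solution of $\zeta^{a-1}=1$ in $\kk$. Over $\QQ$ or $\mathbb R$ this means that $a$ is positive and even.
\end{exa}

The next corollary sharpens the bound $n+2$ of \cite[Thm.~1.2]{AKZ}.

\begin{cor}
For $n\ge2$ and any infinite field $\kk$, the least number of root subgroups generating a group which is infinitely transitive on the whole of $\kk^n$ is $n+1$.
\end{cor}

\begin{proof}
Take the subgroups of Example~\ref{ex:cycle} with exponents $1,\dots,1,6$, together with $x_1\mapsto x_1+t$. The roots generate $M$, conditions $(\alpha)$ and $(\beta)$ hold, and the ordering $2,\dots,n,1$ shows that $\Omega=\A^n$. If only $n$ roots are used, $(\alpha)$ forces all their monomials to be nonconstant, so the origin is fixed.
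\end{proof}

\subsection{The number of root subgroups}
Call a root at $\rho$ \emph{deep} if it is positive on all the other ray generators of $\sigma$. For a ray generator $\rho_i$, let $\Phi_i$ be the relative interior of the facet $\sigma^\vee\cap\rho_i^\perp$. If $u\in M$, $\langle\rho_i,u\rangle=-1$, and $v\in\Phi_i\cap M$, then $u+sv$ is a deep root for all large integers $s$.

\begin{lem}\label{lem:summand}
Let $n\ge3$. Let $\rho_1,\dots,\rho_n$ be linearly independent ray generators, and let $v_i\in\Phi_i\cap M$, $i<n$, be linearly independent. There are deep roots $e_i$ at $\rho_i$, $i<n$, with directions arbitrarily close to those of the $v_i$, which generate a direct summand $L\subset M$ of rank $n-1$ with $\langle\rho_n,L\rangle=\ZZ$.
\end{lem}

\begin{proof}
Choose a deep root $e_1$ with direction close to $v_1$, and put $c=\langle\rho_n,e_1\rangle>0$. The vector $e_1$ is primitive. Let $2\le i<n$, and suppose that $e_1,\dots,e_{i-1}$ form a basis of a direct summand $L'$. If the approximations are close enough, then $v_i\notin L'$. Bars will denote images in $M/L'$. Let $\Sigma$ be the finite set of primes dividing $c$ or $\bar v_i$.

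We look for $u\in M$ with $\langle\rho_i,u\rangle=-1$ such that, modulo each $\ell\in\Sigma$, the vector $\bar u$ is nonzero and $\rho_n$ does not vanish on $L'+\ZZ u$. For a given $\ell$ it suffices that $u$ avoid one proper subspace of $M/\ell M$: the kernel of $\rho_n$ if it contains the image of $L'$, and that image otherwise. This is possible, since the affine hyperplane $\{\rho_i=-1\}$ spans the whole space. The Chinese remainder theorem gives a congruence class of solutions $u$. This class is Zariski dense in the hyperplane $\{\rho_i=-1\}\subset M_\QQ$. As $i<n$, we can therefore also make $\bar u$ and $\bar v_i$ linearly independent.

For a prime $\ell\notin\Sigma$, the congruence $\bar u+s\bar v_i\equiv0\pmod\ell$ holds for at most one residue $s$, and for almost all $\ell$ it holds for none. Choose a large $s$ which avoids these residues and is divisible by all primes in $\Sigma$. Put $e_i=u+sv_i$. Then $\bar e_i$ is primitive, so $L'+\ZZ e_i$ is a direct summand of rank $i$. No prime divides all values of $\rho_n$ on it. The lemma follows by induction on $i$.
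\end{proof}

\begin{prop}\label{prop:basis}
There is a set $E_0$ of deep roots which generates $M$ and satisfies $(\alpha)$ and $(\beta)$ in every characteristic, with $|E_0|=n$ for $n\ge4$ and $|E_0|=n+1$ for $n=2,3$.
\end{prop}

\begin{proof}
Let $n=2$, and let $v$ be the primitive vector in $\Phi_2$. Take deep roots $e_1,e_2$ at $\rho_1,\rho_2$ with $\langle\rho_1,e_2\rangle>\langle\rho_1,v\rangle$. The set $E_0=\{e_1,e_2,e_2+v\}$ satisfies $(\alpha)$, and it generates $M$ because $e_2,v$ is a basis. The ratio of the exponents of $\mu_{e_2+v}$ and $\mu_{e_2}$ lies strictly between $1$ and $2$. This gives $(\beta)$ for every $p$.

For $n\ge3$, any set of deep roots whose ray generators span $N_\QQ$ satisfies $(\alpha)$ and $(\beta)$. Take $e_1,\dots,e_{n-1}$ and $L$ as in Lemma~\ref{lem:summand}. Since $\langle\rho_n,L\rangle=\ZZ$, there are $u,u'\in M$ on which $\rho_n$ equals $-1$ and whose images in $M/L\cong\ZZ$ are $1$ and $0$. For $v_n\in\Phi_n\cap M$ and large $s$, the deep roots $u+sv_n$ and $u'+sv_n$ generate $M/L$. This settles the case $n=3$, where any $v_1\in\Phi_1$ and $v_2\in\Phi_2$ are independent. If $v_n\in L$, the root $u+sv_n$ alone generates $M/L$. So for $n\ge4$ it remains to choose the data of Lemma~\ref{lem:summand} so that $L_\QQ$ meets $\Phi_n$.

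Let $a,b$ be the ray generators of a two-dimensional face of $\sigma^\vee$. Perturbing a supporting form of this face, we get $\nu\in N_\QQ$ which is negative on $a,b$ and positive on the other ray generators of $\sigma^\vee$. The facets have dimension at least $3$, so $\nu$ takes both signs on every facet containing $a$ or $b$. The normals of these facets span $a^\perp+b^\perp=N_\QQ$. Choose independent $\rho_1,\dots,\rho_n$ among them.

The hyperplane $\Pi=\nu^\perp$ meets each $\Phi_i$ in a nonempty open subset of the $(n-2)$-dimensional space $\Pi_i=\Pi\cap\rho_i^\perp$. We can choose successively independent lattice vectors $v_i\in\Pi\cap\Phi_i$, $i<n$. For $i\le n-2$ this follows by counting dimensions. For $i=n-1$ it follows because $v_1\notin\Pi_{n-1}$, so that $v_1,\dots,v_{n-2}$ do not span $\Pi_{n-1}$. The $v_i$ span $\Pi$. If the directions of the $e_i$ are close enough to theirs, a linear form defining $L_\QQ$ still takes both signs on $\Phi_n$. Hence $L_\QQ$ meets $\Phi_n$.
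\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:criterion}, condition $(\alpha)$ gives the lower bound $n$, and Proposition~\ref{prop:basis} gives the upper bounds. Over $\CC$ the value $n$ occurs for $\A^n$, by Example~\ref{ex:cycle} with $a=2$.

Let now $n\in\{2,3\}$ and $X=\{y_1\cdots y_n=z^4\}$. Here $\sigma^\vee$ is the positive octant, and $M\subset\ZZ^n$ is the sublattice of index $4^{n-1}$ where all coordinates agree modulo $4$. Roots at $n$ distinct rays form a matrix with $-1$ on the diagonal and entries at least $3$ elsewhere. Expanding its determinant, we see that the absolute value is at least $8$ for $n=2$ and at least $80$ for $n=3$. So these roots do not generate $M$, and $(\gamma)$ fails over $\CC$.
\end{proof}

\subsection{Infinite transitivity on the smooth locus}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For every nonzero regular face $\tau$ of $\sigma$, choose $u\in M$ which equals $-1$ on one ray generator of $\tau$ and vanishes on the others. Add to $u$ a large multiple of a lattice vector in the relative interior of $\sigma^\vee\cap\tau^\perp$. The result is a root $e_\tau$ which is positive on all ray generators outside $\tau$.

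Let $E$ consist of the set $E_0$ of Proposition~\ref{prop:basis} and all the $e_\tau$. It generates $M$ and contains a deep root at every ray. Hence it satisfies $(\alpha)$, and it inherits $(\beta)$ from $E_0$ in every characteristic. By induction on the dimension, every regular face comes from an admissible set. So $\Omega=\reg(X)$. The group $Z$ is trivial, and (b) follows from Theorem~\ref{thm:descent}.

The groups $\Cl(X)$ and $N/\sum\ZZ\rho_i$ are the cokernels of mutually transposed matrices, so their torsion subgroups are isomorphic. By \ref{sit:class}, the $G_E$-orbits are indexed as stated in (a). It remains to check that two points of $\TT(\kk)$ in one $\SAut(X)$-orbit have the same class.

The class of $P\in\TT(\kk)$ is determined by the values $\chi^u(P)\in\kk^*/(\kk^*)^d$, for the pairs $(u,d)$ such that $d$ divides all $\langle\rho_i,u\rangle$. For such a pair, the divisor of $\chi^u$ on $\reg(X)$ is $d$ times a Cartier divisor. Extracting a $d$th root of $\chi^u$ thus gives a torsor on $\reg(X)$ under the group scheme $\boldsymbol\mu_d$, in the flat topology. Its fiber over a $\kk$-point defines an element of $\kk^*/(\kk^*)^d$, which equals $\chi^u(P)$ for $P\in\TT(\kk)$. By the Kummer sequence, $H^1(\A^1_\kk,\boldsymbol\mu_d)=\kk^*/(\kk^*)^d$. Hence this element is constant along the orbits of every $\GG_a$-subgroup.
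\end{proof}

\subsection{Final remarks}
Since $E$ does not depend on the field, Theorem~\ref{thm:C} has a consequence for finite fields. For affine spaces of dimension at least three, compare \cite{CK}.

\begin{cor}
Let $E$ be as in Theorem~\ref{thm:C}. For each $m$ and all sufficiently large $q$, the group $G_E(\FF_q)$ is $m$-transitive on each of its orbits in $\reg(X)(\FF_q)$.
\end{cor}

\begin{proof}
Apart from the density assertion, Lemma~\ref{lem:orbits} holds over any field. So it suffices to treat the orbit $\pi(\hat\Omega(\FF_q))$. Suppose that for infinitely many $q$ it contains two inequivalent $m$-tuples of distinct points. Over a nonprincipal ultraproduct $\kk$ of these fields, we obtain two tuples of distinct points of $\pi(\hat\Omega(\kk))$. As $\kk$ is infinite, some value of some word sends one to the other. By \L o\'s's theorem the same word works for infinitely many of our $q$, a contradiction.
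\end{proof}

We leave two questions open. Lemma~\ref{lem:orbits} and Theorem~\ref{thm:criterion} decide whether a given $E$ is infinitely transitive on the whole smooth locus, but we have no closed formula for the least size of such an $E$ when $X\ne\A^n$. We also do not know whether, over $\QQ$, the number of $\GG_a$-subgroups needed for infinite transitivity on a dense orbit is bounded independently of $X$.

\end{document}
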